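\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\A{\mathbb A}
\renewcommand\P{\mathbb P}
\newcommand\bS{\mathbb S}
\newcommand\cB{\mathcal B}
\newcommand\cX{\mathcal X}
\newcommand\fm{\mathfrak m}
\newcommand\one{\mathbf 1}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\RHom{\operatorname{RHom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\add{\operatorname{add}}
\newcommand\gr{\operatorname{gr}}
\newcommand\Dsg{D_{\mathrm{sg}}}
\newcommand\Dgr{D^{\mathrm{gr}}_{\mathrm{sg}}}
\newcommand\pgap{\vspace{5pt}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

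\title{Non-commutative minimal models can be singular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iyama and Wemyss proved that if a Gorenstein threefold singularity has a non-commutative crepant resolution, then all its maximal modification algebras are such resolutions, and they are all derived equivalent. We show that both conclusions fail in every dimension $d\geq 5$, for almost all cyclic quotient singularities of prime order, by finding a punctured torus inside the McKay quiver.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a complete local normal Gorenstein domain of dimension $d$. A reflexive $R$-module $M$ is called \emph{modifying} if the algebra
$$\End_R(M)$$
is Cohen--Macaulay over $R$. Such an algebra plays the role of a crepant partial resolution of $\Spec R$, and adding summands to $M$ plays the role of blowing up. If $M\neq 0$ and $\End_R(M)$ has finite global dimension then it is a \emph{non-commutative crepant resolution} (NCCR) \cite{VdB}.

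These resolutions are central to the work of Rennemo and Segal \cite{RS} on homological projective duality. They propose that the category of B-branes of a symplectic gauge theory is the derived category of an NCCR of its classical space of vacua, namely the one built by \v{S}penko and Van den Bergh \cite{SVdB}. Part of their evidence is the expectation that a singularity determines this category, independently of any choices.

Outside dimension two, the best support for this expectation is the theory of Iyama and Wemyss \cite{IW}. A modifying module $M$ is \emph{maximal} if $M\oplus M'$ can only be modifying when $M'\in \add M$. Then $\End_R(M)$ is a \emph{maximal modification algebra}, the non-commutative version of a minimal model. Every NCCR is one. For $d=3$ they prove that:
\begin{enumerate}
\item all maximal modification algebras of $R$ are derived equivalent;
\item if $R$ has an NCCR, then every maximal modification algebra is an NCCR.
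\end{enumerate}
So for a threefold there is an intrinsic recipe for the category of B-branes: keep adding compatible modules until you are forced to stop.

In this paper we show that the recipe fails in higher dimensions. It fails for abelian quotient singularities, where the skew group algebra is an obvious NCCR, and among these failure is the typical behaviour.
\pgap

Let $G\subset \SL_d(\C)$ be a finite diagonal subgroup, with character group $G^\vee$, and let $w_1,\ldots,w_d\in G^\vee$ be the weights of the co-ordinates $x_1,\ldots,x_d$. We say that $G$ has \emph{no short relations} if
\begin{equation}\label{eq:generic}
\textstyle\sum_i n_iw_i=0 \ \mbox{ with all } |n_i|\leq 4 \quad\implies\quad n_1=\cdots=n_d.
\end{equation}

\begin{thm}\label{thm:main}
Let $d\geq 5$, suppose that $G$ has no short relations, and let $R=\C[[x_1,\ldots,x_d]]^G$. For every integer $r$ with
$$1\leq r\leq \big\lceil\, |G|/2^{d+6}\,\big\rceil$$
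there is a maximal modifying $R$-module $M$, having $R$ as a summand, such that:
\begin{enumerate}
\item $\End_R(M)$ has infinite global dimension;
\item $M$ has exactly $|G|-2r$ non-isomorphic indecomposable summands.
\end{enumerate}
\end{thm}

For example the theorem applies to the fivefold singularity $\frac1\ell(1,9,81,729,-820)$ for any $\ell>6560$. More generally let $\ell>8$ be prime. Each forbidden relation in \eqref{eq:generic} cuts out a hyperplane in $\{w\in(\Z/\ell)^d,\ \sum w_i=0\}$, so the theorem applies to a proportion at least $1-9^d/\ell$ of all weight vectors.

The number of simple modules is a derived invariant of these algebras, and the skew group algebra has $|G|$ of them. Hence:

\begin{cor}
In every dimension $d\geq 5$ there is an isolated Gorenstein singularity which has an NCCR, and has a modifying module that is not a summand of any module giving an NCCR. The number of derived equivalence classes of maximal modification algebras of such singularities is unbounded.
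\end{cor}

The result can also be read in terms of cluster theory. If the singularity is isolated then its stable category of Cohen--Macaulay modules is $(d-1)$-Calabi--Yau and has a cluster tilting object. A Cohen--Macaulay generator is cluster tilting exactly when it gives an NCCR \cite{Iy}. So $M$ is a maximal rigid object which is not cluster tilting. In a 2-Calabi--Yau category with a cluster tilting object this cannot happen \cite{ZZ}.
\pgap

The mechanism behind our examples has a history. Bondal found a quiver with an exceptional module that is not part of any full exceptional collection (see \cite{Ku}). Its derived category is described by curves on a torus with one hole. This surface was used by Chang--Jin--Schroll \cite{CJS} to give a category with no silting object, and gentle algebras have presilting objects that cannot be completed \cite{LZ, JSW}. We borrow the torus from this circle of ideas. Our contribution is to find it inside the module theory of a commutative ring, and to control modifying modules, for which only a finite range of Ext groups is required to vanish.

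The recent paper \cite{Min} shows that Kuznetsov's categorical crepant resolutions need be neither unique nor minimal. That concerns a different class of objects: those categories are smooth, and are not required to come from modules.

We should be clear about what we do not prove. The method does not reach dimension four (see Section \ref{sec:low}). And since our algebras are singular, the theorem does not decide Van den Bergh's conjecture that any two NCCRs are derived equivalent, for Pfaffians or in general. What it refutes is the extension of that conjecture to minimal models.

\subsubsection*{Conventions}
We work over $\C$. Modules are finitely generated, and `Cohen--Macaulay' means maximal Cohen--Macaulay over $R$. The twist of a graded module is $X(1)_j=X_{j+1}$. We write $\bS$ for a Serre functor, and $\Hom^\bullet(X,Y)=\bigoplus_n\Hom(X,Y[n])$.

\subsection{A sketch of our proof}

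The standard NCCR of $R$ has one summand for each character of $G$. We delete eight of these summands, and classify the modules that can be put back in their place.

By Koszul duality this problem is governed by the part of an exterior algebra that connects the eight deleted characters. In Section \ref{sec:reduction} we choose the characters so that it becomes a problem in the derived category of a small gentle algebra $A$.

Objects of $D^b(A)$ are curves on a flat torus with one hole, with seven marked points on the boundary. In Section \ref{sec:torus} we put back a `fan' of six arcs that run along the boundary. No seventh curve can be added. A curve that closes up or crosses itself has a self-extension of degree at most three, and any other new arc has an extension with the fan in a forbidden degree. So we are stuck with two summands fewer than we started with. Closed curves never meet the fan, and this shows that the algebra we have reached is singular.

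\section{Technical background}

\subsection{Modifying modules}\label{sec:modifying}

Let $d\geq 3$, let $N\neq 0$ be a modifying $R$-module, and let $\Gamma=\End_R(N)$. The functor $\Hom_R(N,-)$ is an equivalence from reflexive $R$-modules to right $\Gamma$-modules that are reflexive over $R$, and $\Hom_R(\Gamma,R)\cong\Gamma$ as bimodules \cite[Section 2]{IR}. It follows that
$$\Ext^m_\Gamma(X,\Gamma)=\Ext^m_R(X,R)$$
for every $\Gamma$-module $X$. So by \cite{Bu} the singularity category $\Dsg(\Gamma)=D^b(\Gamma)/\mathrm{Perf}(\Gamma)$ is the stable category of Cohen--Macaulay $\Gamma$-modules, and its morphisms of positive degree are the usual Ext groups.

For the rest of this subsection we assume that $\Gamma_{\mathfrak p}$ has finite global dimension for every prime $\mathfrak p$ other than the maximal ideal $\fm$. Then a Cohen--Macaulay $\Gamma$-module is projective away from $\fm$, so morphism spaces in $\Dsg(\Gamma)$ have finite length. The next lemma is standard; it is a form of Iyama--Yoshino reduction \cite{IY}.

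\begin{lem}\label{lem:modifying}
Let $M$ be a reflexive $R$-module and let $X=\Hom_R(N,M)$. Then $N\oplus M$ is modifying if and only if $X$ is Cohen--Macaulay and
$$\Ext^m_\Gamma(X,X)=0\quad\mbox{for }1\leq m\leq d-2.$$
\end{lem}
\begin{proof}
Since $X$ is a summand of $\End_R(N\oplus M)$ we may assume that it is Cohen--Macaulay. Put $Y=\Gamma\oplus X$. Then $\End_\Gamma(Y)=\End_R(N\oplus M)$, and for $m>0$ the module $\Ext^m_\Gamma(Y,Y)=\Ext^m_\Gamma(X,X)$ has finite length.

The local cohomology of $Y$ at $\fm$ is concentrated in degree $d$, so that of $\RHom_\Gamma(Y,Y)$ vanishes in degrees below $d$. The cone of $\End_\Gamma(Y)\to\RHom_\Gamma(Y,Y)$ has finite length homology, so it equals its own local cohomology. Hence
$$\Ext^m_\Gamma(Y,Y)\cong H^{m+1}_\fm(\End_\Gamma(Y))\quad\mbox{for }1\leq m\leq d-2.$$
The groups $H^0_\fm$ and $H^1_\fm$ vanish because $\End_\Gamma(Y)$ is reflexive.
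\end{proof}

Now suppose that $R$ and $N$ are the completions of a connected graded $\C$-algebra and a graded module over it, so that $\Gamma$ is the completion of a graded algebra, which we assume is non-negatively graded. Write $\Dgr(\Gamma)$ for the singularity category of graded modules over this algebra. Since stable morphism spaces have finite length, completion gives:
\begin{equation}\label{eq:completion}
\Hom_{\Dsg(\Gamma)}(\widehat X,\widehat Y)=\bigoplus_{j\in\Z}\Hom_{\Dgr(\Gamma)}(X(j),Y).
\end{equation}

\begin{lem}\label{lem:gradable}
Completion gives an injection from indecomposable objects of $\Dgr(\Gamma)$, up to twist, to indecomposable objects of $\Dsg(\Gamma)$. Its image contains every indecomposable object $X$ with $\Hom(X,X[1])=0$.
\end{lem}
\begin{proof}
A finite-dimensional $\Z$-graded algebra is local if its degree zero part is local \cite{GG}, so \eqref{eq:completion} shows that completion preserves indecomposability. Suppose that $X$ and $Y$ are indecomposable and $\widehat X\cong\widehat Y$. Then the identity of $X$ is a sum of maps factoring through twists of $Y$. One of these must be invertible, so $X$ is a twist of $Y$. Finally, in characteristic zero a module with $\Ext^1_\Gamma(X,X)=0$ is the completion of a graded module \cite[Prop.~6.1]{KMV}.
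\end{proof}

\subsection{Gentle algebras and curves}\label{sec:gentle}

Let $A$ be a gentle algebra whose quiver has no oriented cycles, and in which every vertex lies on exactly two maximal non-zero paths. Form a ribbon graph with a node for each maximal path and an edge for each vertex of the quiver. The edge joins the two paths through that vertex, and the edges at a node are ordered as they occur along the path. Thickening the graph gives an oriented surface $\Sigma$. It has one marked point on its boundary for each node, and it carries a line field.

A \emph{grading} of an immersed curve is a continuous function $\phi$ on it such that $\pi\phi$ is the angle from the line field to the tangent line. The shift $[1]$ adds 1 to $\phi$. An \emph{arc} is a homotopically non-trivial path between marked points, and it is \emph{simple} if it has no self-crossings in the interior of $\Sigma$. We need the following description of $D^b(A)$; see \cite[Sections 2--5]{OPS}, and \cite{HKK, LP} for the formulation using line fields.

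\begin{enumerate}
\item[(G1)] An indecomposable object is either a graded arc, or a graded closed curve with an indecomposable local system. The edges of the ribbon graph give the indecomposable projectives.
\item[(G2)] For graded arcs $X,Y$ in minimal position, $\Hom^\bullet(X,Y)$ has a basis given by their intersections, together with the identity if they are the same arc up to shift. An interior crossing gives one morphism in each direction. At a marked point the ends of arcs are linearly ordered, and each pair of ends gives one morphism, from the earlier to the later. A morphism from a branch with phase $\phi_1$ to a branch with phase $\phi_2$ has degree $\lceil\phi_1-\phi_2\rceil$. At a marked point these degrees add along the order.
\item[(G3)] The extension given by a degree one morphism at a common endpoint is the concatenation of the two graded arcs.
\item[(G4)] The functor $\bS[-1]$ fixes closed curves. It acts on an arc by sliding both ends along the boundary to the next marked point, carrying the grading along.
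\end{enumerate}

\section{From the singularity to a gentle algebra}\label{sec:reduction}

From now on $d$, $G$ and $r$ are as in Theorem \ref{thm:main}.

\subsection{Eight characters}

For $I\subset\{1,\ldots,d\}$ let $e_I\in\Z^d$ be its indicator vector, and let $\one=(1,\ldots,1)$. Write $w:\Z^d\to G^\vee$ for the map $e_i\mapsto w_i$, so $w(\one)=0$. Consider the following points of $\Z^4\times 0\subset\Z^d$:
\begin{align*}
c_1&=(0,0,0,0), & c_2&=(1,0,0,0), & c_3&=(1,1,0,0), & c_4&=(1,1,1,0),\\
c_5&=(0,1,0,1), & c_6&=(1,2,0,1), & c_7&=(1,-1,0,-1), & c_8&=(1,0,1,-1).
\end{align*}
By inspection, the pairs $i\neq j$ for which $c_j-c_i$ is an indicator vector are exactly those where $i$ comes before $j$ in one of these seven chains:
\begin{equation}\label{eq:chains}
1\to2\to3\to4,\quad 1\to5,\quad 5\to6,\quad 3\to6,\quad 7\to2,\quad 7\to8,\quad 8\to4.
\end{equation}
Every difference $c_j-c_i$ has entries in $[-3,3]$, so \eqref{eq:generic} gives:
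\begin{equation}\label{eq:noaccidents}
w(c_j-c_i)=w(e_I)\quad\iff\quad c_j-c_i-e_I\in\Z\one.
\end{equation}
The last co-ordinate of each $c_i$ is zero, so the eight characters $w(c_i)$ are distinct.

Let $E$ be the exterior algebra on $\xi_1,\ldots,\xi_d$, with monomial basis $\xi_I$. Let $A$ be the algebra with vertices $1,\ldots,8$ which has a basis element $\xi_I$ from $i$ to $j$ whenever $c_j-c_i=e_I$, with the product taken in $E$. Its quiver consists of the nine arrows in \eqref{eq:chains}, and its relations say that the paths
$$1\to5\to6,\qquad 2\to3\to6,\qquad 7\to2\to3,\qquad 7\to8\to4$$
are zero. So $A$ is gentle, its maximal paths are the seven chains, and each vertex lies on two of them.

We will use $r$ translates of these eight characters. The set
$$\Delta=\{w(c_j-c_i+e_I)\}\subset G^\vee$$
contains $0$, is closed under negation, and has at most $2^{d+6}$ elements. So we can choose $\chi_1,\ldots,\chi_r\in G^\vee$, one at a time, with $\chi_t-\chi_u\notin\Delta$ for $t\neq u$. Put:
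$$C_t=\{\chi_t-w(c_i),\ 1\leq i\leq 8\},\qquad C=C_1\sqcup\cdots\sqcup C_r.$$
Characters in different blocks $C_t$ never differ by any $w(e_I)$. Condition \eqref{eq:generic} implies that $|G|\geq5^{d-1}$, so $8r<|G|$, and after a translation we may assume that $0\notin C$.
\pgap

Let $S=\C[x_1,\ldots,x_d]=\bigoplus_\chi S_\chi$, and let $\Lambda=S\rtimes G=\End_{S^G}(S)$. A graded $\Lambda$-module is an $S$-module graded by $\Z\times G^\vee$, where $x_i$ has degree $(1,w_i)$. Let $e\in\C G$ be the sum of the idempotents of the characters that are \emph{not} in $C$. Let $N$ be the completion of
$$\bigoplus_{\chi\notin C}S_{-\chi}.$$
This is a modifying module with $|G|-8r$ distinct summands, one of which is $R$. Right modules over $\Gamma=\End_R(N)$ are left modules over the completion of $e\Lambda e$.

By \eqref{eq:chains} and \eqref{eq:noaccidents}, two characters in $C$ differ by a single weight $w_i$ only along one of the arrows $1\to2$, $2\to3$, $3\to4$, and these three arrows use different weights. Hence every $x_i^2$ vanishes in $\Lambda/\Lambda e\Lambda$, so this algebra is finite-dimensional. Away from the origin $e\Lambda e$ is therefore Morita equivalent to $\Lambda$, and all of Section \ref{sec:modifying} applies to $\Gamma$.

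\subsection{Koszul duality}

Define an autoequivalence of $D^b(A)$ by:
$$\tau=\bS[1-d].$$

\begin{prop}\label{prop:Koszul}
There is an equivalence:
$$\Dgr(\Gamma)\;\cong\;\prod_{t=1}^r\ \prod_{j\in\Z/d}D^b(A).$$
The twist $(1)$ fixes the index $t$ and permutes the index $j$ cyclically. The twist $(-d)$ acts on objects of each factor as $\tau$.
\end{prop}
\begin{proof}
Grade $E$ by giving $\xi_i$ degree $(-1,-w_i)$. We use the BGG equivalence \cite{BGG, BGS}:
$$\Psi:D^b(\gr\Lambda)\stackrel{\sim}{\longrightarrow}D^b(\gr E).$$
It sends a module $X$ to the complex with $E\otimes X_j$ in cohomological degree $j$, and differential $\sum\xi_i\otimes x_i$. Up to shifts, it takes simple modules of weight $\chi\in G^\vee$ to free modules generated in weight $\chi$. It also takes free modules generated in weight $\chi$ to simple modules of weight $\chi$, because the socle of $E$ has weight zero. From the formula we have:
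\begin{equation}\label{eq:twist}
\Psi(X(-1))\cong\Psi(X)(-1)[-1].
\end{equation}

A graded $E$-module is a representation of the category with objects $\Z\times G^\vee$ and morphisms given by $E$. Let $\cB$ be the full subcategory on $\Z\times C$. Then finite-dimensional $\cB$-modules are the quotient of $\gr E$ by the modules with no weights in $C$. Similarly $\gr e\Lambda e$ is the quotient of $\gr\Lambda$ by the modules with all weights in $C$, and we have seen that these have finite length. Taking bounded derived categories commutes with Serre quotients \cite[Thm.~3.2]{Mi}, so
\begin{align*}
\Dgr(\Gamma)&\cong D^b(\gr\Lambda)\,/\,\langle\mbox{simples with }\chi\in C,\ \mbox{frees with }\chi\notin C\rangle\\
&\cong D^b(\gr E)\,/\,\langle\mbox{frees with }\chi\in C,\ \mbox{simples with }\chi\notin C\rangle\\
&\cong\Dsg(\cB).
\end{align*}

Next we identify $\cB$. By \eqref{eq:noaccidents} and our choice of the $\chi_t$, it splits into $rd$ components, indexed by $t$ and by the degree modulo $d$ of the objects of weight $\chi_t$. In each component the objects can be labelled by the points $c_i+s\one$ with $s\in\Z$, and there is a morphism $\xi_I$ from one point to another whenever their difference is $e_I$.

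The objects with a fixed value of $s$ form a copy of $A$. The only other morphisms raise $s$ by one. They are the monomials containing $\xi_d$, so any two of them compose to zero. There is such a morphism $\xi_I$ from $c_i$ to $c_j+\one$ exactly when the complementary monomial is a morphism from $c_j$ to $c_i$. So pairing into $\xi_1\cdots\xi_d$ identifies these morphisms with the dual bimodule $A^\vee$, up to a sign automorphism on one side. We can absorb this automorphism into our identifications of the successive copies of $A$. Thus each component of $\cB$ is the repetitive category of $A$. Since $A$ has finite global dimension, Happel's theorem \cite[Thm.~II.4.9]{Ha} says that its stable module category is $D^b(A)$.

The same pairing shows that $\cB$ is self-injective, with Nakayama functor acting on objects as $(-d)$. So the Serre functor of $\Dsg(\cB)$ acts as $(-d)[-1]$, and the remaining claims follow from \eqref{eq:twist}.
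\end{proof}

Call an object $X\in D^b(A)$ \emph{rigid} if:
$$\Hom(\tau^sX,X[m])=0\quad\mbox{for all }s\in\Z\mbox{ and }1\leq m\leq d-2.$$
For each $t$, include $D^b(A)$ as the factor $(t,0)$ and then complete. This gives a functor $F_t:D^b(A)\to\Dsg(\Gamma)$. Combining Proposition \ref{prop:Koszul} with \eqref{eq:completion} and Lemma \ref{lem:gradable} we get:

\begin{cor}\label{cor:dictionary}\
\begin{enumerate}
\item The images of $F_t$ and $F_u$ are mutually orthogonal for $t\neq u$, and:
$$\Hom(F_tX,F_tY)=\bigoplus_{s\in\Z}\Hom(\tau^sX,Y).$$
\item If $X$ and $Y$ are indecomposable then $F_tX$ is indecomposable, and $F_tX\cong F_tY$ if and only if $Y\cong\tau^sX$ for some $s$.
\item Every indecomposable $Z\in\Dsg(\Gamma)$ with $\Hom(Z,Z[1])=0$ has the form $F_tX$, for some $t$ and some indecomposable $X$.
\end{enumerate}
\end{cor}

\section{Curves on the torus}\label{sec:torus}

\subsection{The surface}

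The ribbon graph of $A$ has one 4-valent node, where the edges $1,2,3,4$ meet in that order, and six bivalent nodes. It consists of two loops, with edges $1,5,6,3$ and $2,7,8,4$, and these loops cross once at the 4-valent node. So $\Sigma$ is a torus with one disc removed, with seven marked points, and the two loops form a basis of $H_1(\Sigma,\Z)$.

Write $P_i$ for the projective $A$-module spanned by paths starting at $i$. The two loops can be graded, since they are the closed curves corresponding to the complexes
$$P_6\to P_5\oplus P_3\to P_1\qquad\mbox{and}\qquad P_4\to P_2\oplus P_8\to P_7.$$
So both have winding number zero. A line field on $\Sigma$ is determined up to homotopy by these two winding numbers, and we may therefore assume:
\begin{quote}
$\Sigma$ is a flat torus minus a small round disc, and the line field is constant.
\end{quote}
Every non-separating simple closed curve then has winding number zero. In particular, diffeomorphisms of $\Sigma$ preserve the line field up to homotopy.

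Let $U_0$ be a graded arc that follows the boundary between two adjacent marked points, and set:
$$U_i=(\bS[-1])^iU_0,\qquad i\in\Z.$$
By (G4) these are the consecutive segments of a single graded curve, which winds infinitely often around the boundary.

\begin{lem}\label{lem:period}
We have $U_{i+7}\cong U_i[2]$.
\end{lem}
\begin{proof}
The tangent to the boundary circle turns through $2\pi$, so $(\bS[-1])^7$ acts on all arcs lying along the boundary as the same shift, either $[2]$ or $[-2]$. Any other arc is changed into a different arc. So it's enough to find one indecomposable object on which $\bS^7$ acts as $[9]$.

Denote the uniserial module along a maximal path by its list of vertices. Applying the Nakayama functor to the resolution $P_6\to P_5\to P_1$ of $(1234)$ gives $\bS(1234)=(36)[2]$. In the same way:
\begin{align*}
\bS(36)&=(84)[1], & \bS(84)&=(78), & \bS(78)&=(56)[3],\\
\bS(56)&=(15), & \bS(15)&=(72)[1], & \bS(72)&=(1234)[2].
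\end{align*}
The seven shifts add up to 9.
\end{proof}

Serre duality gives a non-zero morphism $U_i\to U_{i+1}[1]$, which must be the one at their common endpoint. For $a\leq b$ let $U_{[a,b]}$ be the concatenation of $U_a,\ldots,U_b$. By (G3) it is an iterated extension of these objects. We call $b-a+1$ its \emph{length}. Note that:
\begin{equation}\label{eq:tauU}
\tau^sU_{[a,b]}=U_{[a+s,\,b+s]}[s(2-d)].
\end{equation}

\subsection{Simple arcs}

Let's say that $(i,n)\in\Z^2$ is a \emph{mark} of an object $X$ if:
$$\Hom(U_i,X[n])\neq0.$$
By Lemma \ref{lem:period} the set of marks is invariant under translation by $(7,2)$. The arcs $U_i$ have no interior crossings with anything, and at each marked point the first end in the order belongs to one of them. So for any other arc the marks record the positions and phases of its two ends.

A simple arc that separates $\Sigma$ cuts off a disc, so it is a shift of some $U_{[a,b]}$ of length at most 7.

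\begin{lem}\label{lem:marks}\
\begin{enumerate}
\item If $X=U_{[a,b]}[p]$ has length at most 7, then its marks are the translates of
$$(a-1,\,1-p)\qquad\mbox{and}\qquad(b,\,-p).$$
\item If $X$ is a non-separating simple arc, then its marks are of the form $(i_n,n)$, one for each $n\in\Z$, with $i_n\leq i_{n+1}$ and $i_{n+2}=i_n+7$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume $p=0$. By (G2), the marks of $U_j$ are the translates of $(j,0)$ and $(j-1,1)$. Now compute $\Hom^\bullet(U_i,X)$ using the filtration of $X$ by $U_a,\ldots,U_b$. The contributions $(a-1,1)$ and $(b,0)$ survive, since there is no other contribution with the same $i$ in an adjacent degree. If $a<b$ then these account for both ends of $X$, so there are no others.

(2) After a diffeomorphism, which may move the marked points around the circle, we can take $X$ to be a straight segment meeting the circle at two antipodal points. (If its two ends are at the same marked point we first separate them slightly, which doesn't affect degrees.) Then $X$ has constant phase. The infinite boundary curve meets $X$ once in each half-turn, and by Lemma \ref{lem:period} its phase increases by exactly 1 between consecutive meetings. Now apply (G2).
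\end{proof}

\begin{lem}\label{lem:simple}
Let $X\in D^b(A)$ be indecomposable, with $\Hom(X,X[m])=0$ for $m=1,2,3$. Then $X$ is a simple arc whose two endpoints are distinct.
\end{lem}
\begin{proof}
If $X$ is a closed curve then $\bS X\cong X[1]$, so $\Hom(X,X[1])\neq0$. Hence $X$ is an arc. Put it in minimal position, with only transverse double points.

Suppose $X$ crosses itself. Follow it until the first moment at which it returns to a point it has already visited. This traces out a simple closed loop with one corner, whose exterior angle is less than $\pi$ in absolute value. In the closed flat torus, the total turning of a simple loop is $0$ if the loop is essential and $\pm2\pi$ if it is contractible. So the difference $\delta$ between the phases of the two branches at the crossing satisfies $0<|\delta|<3$. By (G2) the crossing gives self-extensions of degrees $\lceil\delta\rceil$ and $\lceil-\delta\rceil$, and one of these degrees is $1$, $2$ or $3$. So $X$ must be simple.

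Now suppose that its endpoints coincide. If $X$ separates then we may assume $X=U_{[1,7]}$. By Lemma \ref{lem:marks}(1) its only marks with $1\leq i\leq7$ are $(7,0)$ and $(7,3)$. Hence $\Hom^\bullet(X,X)=\Hom^\bullet(U_7,X)$, which is non-zero in degree 3.

If $X$ doesn't separate, let $U_i$ be first in the order at its endpoint. By the proof of Lemma \ref{lem:marks}(2), the morphisms from $U_i$ to the earlier and later ends of $X$ have degrees $n$ and $n+1$, for some $n$. Since degrees add, the morphism between the two ends has degree 1.
\end{proof}

\subsection{The fan}

Define:
$$\Phi_j=U_{[1,j]},\qquad\qquad\Phi=\Phi_1\oplus\cdots\oplus\Phi_6.$$
These six arcs have different lengths, so they lie in different $\tau$-orbits.

\begin{prop}\label{prop:rigid}
The object $\Phi$ is rigid.
\end{prop}
\begin{proof}
Suppose that $\Hom(\tau^s\Phi_j,\Phi_l[m])\neq0$ with $1\leq m\leq d-2$. By Serre duality this space is dual to $\Hom(\tau^{-s-1}\Phi_l,\Phi_j[d-1-m])$, so we may assume that $s\geq0$. By \eqref{eq:tauU}, the arc $\Phi_l$ has a mark $(i,n)$ with:
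$$s+1\leq i\leq s+6\qquad\mbox{and}\qquad n=m+s(d-2).$$
The marks of $\Phi_l$ are $(7q,2q+1)$ and $(l+7q,2q)$ for $q\in\Z$. If $s=0$ the only candidate is $(l,0)$, which would give $m=0$. If $s\geq1$ then $i\leq7s$, so $n\leq2s+1$. But $d\geq5$ gives $n\geq3s+1$.
\end{proof}

\begin{prop}\label{prop:maximal}
If $X$ is indecomposable and $\Phi\oplus X$ is rigid, then $X\cong\tau^s\Phi_j$ for some $s$ and $j$.
\end{prop}
\begin{proof}
Since $d-2\geq3$, Lemma \ref{lem:simple} shows that $X$ is a simple arc with distinct endpoints. So for each $i$ it has at most one mark $(i,n)$, and any six consecutive values of $i$ include one that has a mark.

For $s\in\Z$, let $(i(s),n(s))$ be the mark with the smallest $i>s$, and put:
$$m(s)=n(s)-s(d-2).$$
The integer $j=i(s)-s$ lies between 1 and 6. Of the objects $U_{s+1},\ldots,U_{s+j}$, only the last has any morphisms to shifts of $X$. So by \eqref{eq:tauU}:
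$$\Hom(\tau^s\Phi_j,X[m(s)])=\Hom(U_{i(s)},X[n(s)])\neq0.$$
By rigidity, $m(s)$ never lies in the interval $[1,d-2]$. On the other hand
$$m(s+7)=m(s)+2-7(d-2),$$
so $m(s)$ travels from $+\infty$ to $-\infty$ as $s$ increases. It has to jump over this interval: there is an $s$ with $m(s-1)\geq d-1$ and $m(s)\leq0$. Since
$$m(s-1)-m(s)=d-2+n(s-1)-n(s),$$
we must have $n(s)<n(s-1)$.

By Lemma \ref{lem:marks}(2) this is impossible if $X$ is non-separating. So $X=U_{[a,b]}[p]$, with length at most 6, and its marks occur in the order:
$$\ldots,\quad(a-1,\,1-p),\quad(b,\,-p),\quad(a+6,\,3-p),\quad\ldots$$
The value of $n(s)$ only drops when $s\equiv a-1$ modulo 7. Using Lemma \ref{lem:period} to re-index $(a,b,p)$, we may assume that $s=a-1$. Then $m(s-1)-m(s)$ is exactly $d-1$, which forces $m(s)=0$. This says that $p=s(2-d)$, and so $X=\tau^s\Phi_{b-s}$.
\end{proof}

\begin{lem}\label{lem:band}
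If $B$ is a graded closed curve then $\Hom^\bullet(\tau^s\Phi,B)=0$ for all $s$.
\end{lem}
\begin{proof}
The functor $(\bS[-1])^7$ fixes $B$ and shifts $U_i$ by 2. So $\Hom^\bullet(U_i,B)$ is both finite-dimensional and 2-periodic, hence zero.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:dictionary}, the $6r$ objects $F_t\Phi_j$ of $\Dsg(\Gamma)$ are indecomposable and pairwise non-isomorphic. Represent each one by an indecomposable non-projective Cohen--Macaulay module $X_{t,j}$, and write $X_{t,j}=\Hom_R(N,M_{t,j})$ with $M_{t,j}$ reflexive. Set:
$$M=N\oplus\bigoplus_{t=1}^r\bigoplus_{j=1}^6M_{t,j}.$$
This has $|G|-8r+6r=|G|-2r$ non-isomorphic indecomposable summands, including $R$. It is modifying by Proposition \ref{prop:rigid}, Corollary \ref{cor:dictionary}(1) and Lemma \ref{lem:modifying}.

Suppose that $M\oplus M'$ is modifying, where $M'$ is indecomposable. By Lemma \ref{lem:modifying} the module $Z=\Hom_R(N,M')$ is Cohen--Macaulay, and $Z\oplus\bigoplus X_{t,j}$ has no self-extensions in degrees $1,\ldots,d-2$. If $Z$ is projective then $M'\in\add N$. If not, then Corollary \ref{cor:dictionary} shows that $Z\cong F_tX$ for some indecomposable $X$ such that $\Phi\oplus X$ is rigid. Proposition \ref{prop:maximal} gives $Z\cong X_{t,j}$ for some $j$, so $M'\cong M_{t,j}$. Hence $M$ is maximal.

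Finally, suppose that $\End_R(M)$ has finite global dimension. Let $B$ be one of the two graded loops of the ribbon graph, and represent $F_1B$ by a Cohen--Macaulay module $Y=\Hom_R(N,M'')$. The $\End_R(M)$-module $\Hom_R(M,M'')$ has a finite projective resolution. Applying the idempotent corresponding to $N$, we get a finite resolution of $Y$ by sums of projectives and copies of the $X_{t,j}$. So in $\Dsg(\Gamma)$ the object $Y$ lies in the subcategory generated by the $X_{t,j}$. But $\Hom^\bullet(X_{t,j},Y)=0$ for all $t$ and $j$, by Lemma \ref{lem:band} and Corollary \ref{cor:dictionary}(1). Therefore $F_1B=0$, which contradicts Corollary \ref{cor:dictionary}(2).
\end{proof}

\section{The cases $d=3$ and $d=4$}\label{sec:low}

If $d=4$ our argument breaks in two places. Rigidity no longer rules out self-extensions of degree 3, so we can't apply Lemma \ref{lem:simple}. Also the fan is not rigid, because the mark $(7,3)$ gives a non-zero morphism $\tau\Phi_6\to\Phi_1[1]$. We don't know whether the theorems of Iyama and Wemyss hold for fourfolds.

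If $d=3$ their theorems hold, but one needs an NCCR to get started. A commutative crepant resolution is not enough, as Dao showed \cite{Dao}. We end by observing that it is not enough even when its cohomology looks like that of a toric variety. The obstruction is Dao's theorem; we only supply the example.

\begin{prop}
The threefold $\Spec R=\{x^2+y^3+z^7+u^{41}=0\}\subset\A^4$ has no NCCR. It has a projective crepant resolution $X$ such that $H^\bullet(X,\Z)$ is torsion-free and concentrated in even degrees.
\end{prop}
\begin{proof}
The element $u$ is prime. Substituting $(x,y,z)=(u^{21}x',u^{14}y',u^6z')$ identifies $R[u^{-1}]$ with the localization of $\C[x',y',z']$ at $x'^2+y'^3+z'^7$. So $R$ is factorial by Nagata's criterion. A factorial isolated hypersurface singularity of dimension three has no NCCR \cite[Thm.~3.1]{Dao}.

Give the variables weights $(861,574,246,42)$, so that the equation has degree $1722$ and the weights sum to $1723$. Let $v$ be a further co-ordinate of weight $-1$. Then
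$$\cX=\big[(\Spec R\setminus0)\times\A^1_v\,/\,\C^*\big]$$
is a smooth orbifold, and its coarse space $Y$ is projective, birational and crepant over $\Spec R$. The exceptional set in $Y$ is a copy of $\P^2$, on which $x,y,z,u$ cut out four general lines. The five co-ordinate divisors in $\cX$ have simple normal crossings, and they make $Y$ a Gorenstein toroidal threefold. Star-subdividing at all lattice points of height one gives a projective crepant resolution $X\to Y$, equivariant for the $\C^*$-action that scales $v$.

The fixed components of this action are closures of toroidal strata lying over $\P^2$. Each such stratum is a torus bundle over a stratum of the arrangement of four lines. So the fixed components are points, rational curves and rational surfaces, and the claim follows from the Bia{\l}ynicki-Birula decomposition.
\end{proof}

\end{document}
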